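\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\X{{\mathfrak X}}
\def\cH{{\mathcal H}}
\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\Spin{\mathrm{Spin}}
\def\OG{\mathrm{OG}}
\def\al{\alpha}
\def\la{\lambda}
\def\om{\omega}
\def\vp{\varpi}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\pa}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\title[Denominators of arithmetic Chern numbers]
{Torsion indices and the denominators of arithmetic Chern numbers of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X=G/B$ be the flag variety of a simple Chevalley group over $\Z$. We find the least common denominator of the arithmetic Chern numbers of $\X$, in every Lie type. For $\Sp_{2n}$ with $n\geq 2$, these numbers generate exactly the group $\mathrm{lcm}(1,\ldots,2n-1)^{-1}\Z$. For $E_8$, their common denominator is the product of the odd primes less than $30$.
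\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent
Let $G$ be a simple, simply connected Chevalley group with Coxeter number $h$, and let $\X=G/B$ be its flag variety, of relative dimension $N$ over $\Z$. Each line bundle on $\X$ has a canonical hermitian metric, and hence a first Chern class in the arithmetic Chow ring of Gillet and Soul\'e \cite{GS}. The arithmetic degree of a product of $N+1$ such classes is an \emph{arithmetic Chern number} of $\X$. The Faltings heights of $\X$ are examples.

Tamvakis proved that these real numbers are rational for $\SL_n$ in \cite{T1}, for $\Sp_{2n}$ in \cite[Theorem 2]{T2}, and for the orthogonal groups in \cite{T3}. His proofs are algorithms based on Bott--Chern forms, and they do not say which rational numbers occur. Kaiser and K\"ohler \cite{KK} found a cohomological formula for the height of any $G/P$, which implies rationality in all types. Their formula bounds the prime powers in the denominator of twice a height by $2h-2$, and they conjectured a sharper bound in terms of $h$.

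Our main result (Theorem \ref{main}) gives the exact least common denominator $d(G)$ of the arithmetic Chern numbers, for every $G$. Put $L_m=\mathrm{lcm}(1,\ldots,m)$. In the setting of \cite{T2} we obtain the optimal form of the rationality theorem: for $n\geq2$, the arithmetic Chern numbers of $\Sp_{2n}/B$ generate the group $L_{2n-1}^{-1}\Z$. In general $d(G)$ divides $2L_{h-1}$, but equality holds only in type A, and $d(G)$ is not a function of $h$. For instance, $d(E_8)$ is odd and squarefree, while $d(\Spin_n)$ is odd for all $n\geq 15$ except $n=17$ and $n=18$.

We start from the formula of Kaiser and K\"ohler. Its denominators compete with Grothendieck's torsion index, which divides all the ordinary Chern numbers of line bundles on $\X$, and whose computation was completed by Totaro \cite{To1,To2}. We compare the two by studying the powers of a root in a certain Poincar\'e duality algebra over $\F_p$. This settles the odd primes. At $p=2$ the contributions of different roots can cancel, and further arguments are needed, especially for the spin groups and $E_7$.

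We also determine the group generated by the arithmetic Chern numbers (Theorem \ref{group}), with one qualification. For $E_8$ and a sparse family of spin groups, the exponent of $2$ in the \emph{numerator} of its generator is found only to within one.

Section \ref{prelim} states Theorem \ref{main} and collects the facts we need about the torsion index. In \S\ref{arith} we derive general upper and lower estimates. The odd primes are treated in \S\ref{odd} and the prime $2$ in \S\ref{two}. Section \ref{concl} completes the proofs and compares the result with the known values for $\Sp_4/B$.

\section{Preliminaries}
\label{prelim}

\subsection{Arithmetic Chern numbers}
Let $W$ be the Weyl group, $\Lambda$ the weight lattice, and $S=\mathrm{Sym}_\Z(\Lambda)$. Simple roots $\al_i$ and fundamental weights $\om_i$ are numbered as in Bourbaki. In the simply laced case all roots are called long. A weight $\la$ defines a line bundle on $\X$, which is generated by its sections when $\la$ is dominant. We use the metric which is invariant under the standard compact form of $G$ and gives norm one to a generator of the fiber at the base point. Taking arithmetic first Chern classes defines a ring homomorphism $f\mapsto\wh f$ from $S$ to $\wh{\mathrm{CH}}(\X)$. Let $d(G)$ be the least common denominator of the numbers $\wh{\deg}\,\wh f$ for $f\in S^{N+1}$.

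\begin{thm}
\label{main}
For $n\geq 2$ we have
\[
d(\SL_n)=2L_{n-1}\qquad\text{and}\qquad d(\Sp_{2n})=L_{2n-1}.
\]
For $n\geq 7$, the number $d(\Spin_n)$ is $\epsilon_n$ times the odd part of $L_{h-1}$, where $h=2\lfloor (n-1)/2\rfloor$ and
\[
\epsilon_n=\begin{cases}
4 & \text{if } n=9,10,11,12,\\
2 & \text{if } n=7,8,13,14,17,18,\\
1 & \text{otherwise.}
\end{cases}
\]
For the exceptional groups,
\begin{gather*}
d(G_2)=2\cdot3\cdot5,\qquad d(F_4)=d(E_6)=2^3\cdot3\cdot5\cdot7\cdot11,\\
d(E_7)=2^2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17,\qquad
d(E_8)=3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29.
\end{gather*}
\end{thm}

It is convenient to set
\[
D(f)=2\,\wh{\deg}\,\wh f,\qquad M=D(S^{N+1}),\qquad \mu_p=\min v_p(M),
\]
where $v_p$ is the $p$-adic valuation. We write $\sigma(m)$ for the sum of the binary digits of $m$, so that $v_2(m!)=m-\sigma(m)$, and $\cH_m=1+\frac12+\cdots+\frac1m$. The elementary, complete, and power sum symmetric polynomials are denoted by $e_k$, $h_k$, and $p_k$.

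\subsection{The torsion index}
\label{tors}
Let $H=\mathrm{H}^*(\X(\C),\Z)$. For $f\in S$, let $\int f$ be the integral over $\X(\C)$ of the image of $f$ in $H$. For each root $\al$ put $\partial_\al f=(f-s_\al f)/\al$. On $S^N$ the integral is the divided difference operator $\partial_{w_0}$, and $\int wf=\det(w)\int f$; see \cite{D}. We call an ideal \emph{stable} if it is homogeneous and preserved by all the $\partial_\al$, and hence by $W$.

The \emph{torsion index} $t=t(G)$ is the positive generator of $\int S$. It equals $1$ for $\SL_n$ and $\Sp_{2n}$, and $2,6,6,12,2880$ for $G_2,F_4,E_6,E_7,E_8$, respectively \cite{To2}. By \cite{To1}, the groups $\Spin_{2l+1}$ and $\Spin_{2l+2}$ have torsion index $2^{u(l)}$, where
\[
u(l)=l-\left\lfloor\log_2\left(\tbinom{l+1}{2}+1\right)\right\rfloor,
\]
except that $1$ must be added when $l=2^e+b$ with $b\geq0$ and $2b-u(b)\leq e-3$. We call these values $l=8,16,32,33,\ldots$ \emph{irregular}. For $l=3,\ldots,8$ we have $u(l)=1,1,1,2,3,4$.

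For a prime $p$, define
\[
J=\Big\{f\in S\ \Big|\ \int fg\in pt\Z\ \text{ for all } g\in S\Big\}
\qquad\text{and}\qquad A=S/J.
\]
This graded $\F_p$-algebra is nonzero in degree $N$. It has the following properties, in which $q$ is a power of $p$.

\medskip
(a) The ideal $J$ is stable, because $\int f\,\partial_\al g=\int g\,\partial_\al f$. A form of positive degree in $S/p$ which is killed by all the $\partial_\al$ vanishes in $A$.

\medskip
(b) An element of $S$ which is nonzero in $H/p$ is nonzero in $A$. This follows from Poincar\'e duality, since the image of $S$ contains $tH$ \cite{D}.

\medskip
(c) If $x^q=0$ in $A$ for all $x\in\Lambda$, then $\al^{q-1}=0$ in $A$ for all roots $\al$. Indeed, $\partial_\al(x^q)\equiv\al^{q-1}$ modulo $p$ when $\pa{x}{\al}=1$. Conversely, if $x^q\neq0$ in $A$ for some $x$ in the span of the long roots in $\Lambda/p$, then $\al^{q}\neq0$ in $A$ for long $\al$.

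\medskip
(d) Suppose that the Dynkin diagram contains a subdiagram $A_q$ of long roots, and let $\al$ be long. Then $\al^{q-1}\neq0$ in $A$, and if $p=2$, then $\al^{2q-2}\neq0$ in $A$. By (b), it is enough to check this in the mod $p$ cohomology of $\SL_{q+1}/B$, with $\al=x_1-x_2$ and $q>1$. There $x_i^{q+1}=0$, and the $x_1^ix_2^j$ with $i\leq q$ and $j<q$ are linearly independent. We have $\al^{q-1}=h_{q-1}(x_1,x_2)$, and $x_2\al^{2q-2}=x_1^qx_2^{q-1}$ when $p=2$.

\subsection{Degrees of homogeneous varieties}
\label{degs}
Let $P$ be a standard parabolic subgroup and $L$ the semisimple part of its Levi factor. Dimensions are taken over $\C$. If $F$ is a form of degree $\dim G/P$ in the characters of $P$, integration along the fibers gives
\begin{equation}
\label{fiber}
\int F\cdot S=\Big(\int_{G/P}F\Big)\,t(L)\,\Z.
\end{equation}
We will use the following degrees, which come from Weyl's dimension formula.
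\[
\begin{array}{|c|c|c|c|l|}\hline
G & \text{weight} & L & \dim G/P & \text{degree}\\ \hline
G_2 & \om_1 & A_1 & 5 & 2\\
G_2 & \om_2 & A_1 & 5 & 18\\
F_4 & \om_1 & C_3 & 15 & 2^7\cdot3\cdot13\\
F_4 & \om_4 & B_3 & 15 & 78\\
E_6 & \om_1,\ \om_6 & D_5 & 16 & 78\\
E_6 & \om_2 & A_5 & 21 & 151164\\
E_7 & \om_7 & E_6 & 27 & 2\cdot3\cdot5\cdot19\cdot23\\
E_7 & \om_1 & D_6 & 33 & 2^3\cdot3^2\cdot5\cdot19\cdot23\cdot29\cdot31\\
E_8 & \om_8 & E_7 & 57 & 2^4\cdot3^2\cdot5^2\cdot7\cdot31\cdot37\cdot41\cdot43\cdot47\cdot53\\ \hline
\end{array}
\]
Every root $\al$ is conjugate to a dominant root, and in each type the corresponding $G/P$ has dimension at most $2h-3$. Hence $\al^{k-1}=0$ in $H$ for $k>2h-2$. For $G_2$ and $F_4$ this holds already for $k>6$ and $k>16$, respectively.

\section{The arithmetic degree}
\label{arith}

\subsection{The formula of Kaiser and K\"ohler}
Fix a root $\al$. Let $f\mapsto f_\tau$ be the ring homomorphism $S\to S[\tau]$ which sends $\la\in\Lambda$ to $\la-\tau\pa{\la}{\al}\al$. Define
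\begin{equation}
\label{Delta}
\Delta_\al f=\int_0^1\frac{f-f_\tau}{\tau\al}\,d\tau
=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,\al^{k-1}\,\nabla_\al^{[k]}f.
\end{equation}
Here $\nabla_\al^{[k]}:S\to S$ is $1/k!$ times the $k$-th derivative in the direction $\al^\vee$.

\begin{prop}[Kaiser--K\"ohler]
\label{kk}
Let $F$ be a form of degree $\dim G/P+1$ in the characters of $P$, and let $g\in S$ have degree $\dim P/B$. Then
\[
D(Fg)=\sum_{\al>0}\int g\,\Delta_\al F.
\]
In particular $D=\sum_{\al>0}D_\al$, where $D_\al(f)=\int\Delta_\al f$.
\end{prop}
\begin{proof}
For $\la$ ample on $G/P$ and $m=\dim G/P$, \cite[Theorem 8.1]{KK} states that twice the height of $G/P$ is
\[
\sum_{k=1}^{m+1}\frac{(-1)^{k-1}}{k}\binom{m+1}{k}\int_{G/P}\la^{m+1-k}\sum_{\al>0}\pa{\la}{\al}^k\al^{k-1}.
\]
Together with the projection formula, this is the assertion for $F=\la^{m+1}$. Such powers span all the forms $F$ over $\Q$.
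\end{proof}

Choose $x\in\Lambda$ with $\pa{x}{\al}=1$, and put $y=x-\al$ and $z=xy$. Let $S'$ be the subring generated by the weights orthogonal to $\al$. Then $S=S'[x]=S'[z]\oplus S'[z]x$, and $S'[z]$ is the ring of $s_\al$-invariants. We have $\tau\al=x-x_\tau$ and
\begin{equation}
\label{int}
\int_0^1x_\tau^{k-1}\,d\tau=\frac{h_{k-1}(x,y)}{k}=\frac{\partial_\al(x^k)}{k}.
\end{equation}
This class vanishes in cohomology whenever $x^k$ does. For $g\in S'$ we obtain
\begin{equation}
\label{hform}
\Delta_\al(gx^m)=g\sum_{k=1}^m\frac{x^{m-k}h_{k-1}(x,y)}{k}
=g\sum_{j=0}^{m-1}(\cH_m-\cH_j)\,x^{m-1-j}y^j.
\end{equation}

\subsection{Upper and lower estimates}
Let $Q\in S^2$ be the $W$-invariant quadratic form with value $1$ on the coroots of long roots. It vanishes in $H$. Set $\kappa_i=i!^2/(2i+1)!$. Then $v_2(\kappa_i)=-\sigma(i)$. If $2i+1=p^a$, then $\binom{2i}{i}$ is prime to $p$, so $v_p(\kappa_i)=-a$.

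\begin{prop}
\label{inv}
Let $\al$ be a simple root.

{\em (i)} We have $D(f+s_\al f)=2D_\al(f)$.

{\em (ii)} If $f\in S'[z]$, and $f^{[j]}$ denotes $1/j!$ times its $j$-th derivative in $z$, then
\[
D(f)=-\sum_{i\geq0}\kappa_i\int\al^{2i}\,x\,f^{[i+1]}.
\]

{\em (iii)} If $\al$ is long, then $\kappa_i\int\al^{2i}S\subset M$ for all $i\geq 0$.
\end{prop}
\begin{proof}
For each root $\beta$ we have $D_{-\beta}=-D_\beta$ and $D_{w\beta}(wf)=\det(w)D_\beta(f)$. Since $s_\al$ permutes the positive roots other than $\al$, this gives (i).

In (ii) we therefore have $D(f)=D_\al(f)$. Now $z_\tau=z+\tau(1-\tau)\al^2$ and $\int_0^1\tau^i(1-\tau)^{i+1}d\tau=\kappa_i/2$, so
\[
\Delta_\al f=-\frac12\sum_i\kappa_i\,\al^{2i+1}f^{[i+1]}.
\]
Write one factor $\al$ as $2x-(x+y)$. Since $s_\al$-invariants have integral zero, (ii) follows.

If $\al$ is long, evaluation at $\al^\vee$ shows that $Q\in -z+S'$. For $g\in S'$, part (ii) then gives $D(g(-Q)^{i+1})=-\kappa_i\int\al^{2i}xg$. As $S=S'+S'x+QS$ and $\int\al^{2i}S'=0$, we obtain (iii).
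\end{proof}

\begin{prop}
\label{est}
Let $q=p^a$.

{\em (i)} Let $\al$ be long. Assume that $\al^{q-1}\neq0$ in $A$ if $p$ is odd, and that $\al^{2q-2}\neq0$ in $A$ if $p=2$. Then $\mu_p\leq v_p(t)-a$.

{\em (ii)} If $pq\geq h$ and $\al^{pq-1}=0$ in $A$ for every root $\al$, then $\mu_p\geq v_p(t)-a$.
\end{prop}
\begin{proof}
For (i), we may take $\al$ simple and apply Proposition \ref{inv}(iii) with $i=(q-1)/2$ or $i=q-1$, respectively. For (ii), only the terms of (\ref{Delta}) with $k\leq2h-2<p^2q$ contribute to $D$. The integral of $\al^{k-1}\nabla^{[k]}_\al f$ always lies in $t\Z$, and it lies in $pt\Z$ when $pq$ divides $k$.
\end{proof}

\section{Odd primes}
\label{odd}

\subsection{Primes which do not divide the torsion index}

\begin{prop}
\label{nontors}
If $p$ is odd and $p\nmid t$, then $\mu_p=-v_p(L_{h-1})$.
\end{prop}
\begin{proof}
By Proposition \ref{est}, it suffices to show, for each power $q$ of $p$, that $\al^{q-1}\neq0$ in $A$ for long $\al$ if $q<h$, and that $\al^{q-1}=0$ in $A$ for all $\al$ if $q\geq h$.

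For the classical groups, the standard coordinates $x_i$ span $\Lambda/p$, and $x_1$ is the hyperplane class of a projective space or a quadric. This variety has dimension $h-1$, except in type D, where its dimension is the even number $h$. Hence $x_i^q=0$ in $A$ if and only if $q\geq h$. We conclude by property (c) of \S\ref{tors}, using (d) for the nonvanishing in type A.

Next let $G$ be exceptional of rank $r$ and $p\geq5$. The long roots span $\Lambda/p$, the invariant form on $\Lambda/p$ is nondegenerate, and distinct positive roots are not proportional modulo $p$. By \cite{D}, we have $A=(S/p)/(f_1,\ldots,f_r)$ for invariants $f_j$ of the usual degrees $d_1\leq\cdots\leq d_r=h$. If $q<h$, the powers $x^q$ cannot all vanish in $A$. Otherwise they would lie in $(f_1,\ldots,f_{r-1})$, contrary to Krull's height theorem.

For $q\geq h$ we use the argument behind Saito's criterion \cite{S}. Let $\nabla_x$ be the derivative along $x\in\Lambda/p$, defined by means of the invariant form. Consider the linear system
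\[
\sum_j g_j\,\nabla_xf_j=x^q\qquad(x\in\Lambda/p)
\]
for rational functions $g_j$. Its determinant is the Jacobian of the $f_j$. This is nonzero, since $W$ acts faithfully and $\prod d_j=|W|$, so that the relevant field extension is Galois. For a root $\al$, both $\nabla_\al f_j$ and $\al^q$ are divisible by $\al$. It follows that the Jacobian, which has degree $N$, is a scalar multiple of $\prod_{\al>0}\al$, and that it divides the numerators in Cramer's rule. So the $g_j$ are polynomials. They are invariant by uniqueness and have degrees $q-d_j+1>0$. Thus $x^q=0$ in $A$ by (a), and (c) applies again.

There remains $G_2$ with $p=3$, where Proposition \ref{est}(ii) gives $\mu_3\geq-1$. Take $\al=\al_1$ and $x=\om_1$. In $H$ we have $x^6=0$ and $x^2-xy+y^2=0$, so $\int x^{6-j}y^j=0,2,2,0,-2,-2,0$ for $j=0,\ldots,6$. By (\ref{hform}),
\[
D_\al(x^7)=2(\cH_4+\cH_5-\cH_1-\cH_2)=\frac{56}{15}.
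\]
Proposition \ref{inv}(i) now gives $\mu_3=-1$.
\end{proof}

\subsection{Odd torsion primes}

\begin{prop}
\label{oddtors}
If $p$ is odd and $p\mid t$, then $\mu_p=-1$.
\end{prop}
\begin{proof}
First let $p=3$ and $G=F_4$, $E_6$, or $E_7$, so that $v_3(t)=1$. We apply Proposition \ref{est} with $q=9$. For $F_4$ and $E_6$ we have $\al^{26}=0$ in $H$. For $E_7$, equation (\ref{fiber}) gives $\om_7^{27}=0$ in $A$. The conjugates of $\om_7$ span $\Lambda$, so $\al^{26}=0$ in $A$ by (c).

It remains to find $x$ in the span of the long roots with $x^9\neq0$ in $A$. For $F_4$ and $E_7$ this span is all of $\Lambda/3$. For $F_4$, we have $\om_4^{15}\neq0$ by (\ref{fiber}). For $E_7$, if all ninth powers were zero, then $A$ would vanish above degree $7\cdot 8=56$, whereas $N=63$. For $E_6$, the variety $G/(P_1\cap P_6)$ is a bundle of $8$-dimensional quadrics over $G/P_1$. On it $\om_1^{16}\om_6^8$ has degree $156$, and $L$ has type $D_4$, so $\om_1^{16}\om_6^8\neq0$ in $A$. Since $\om_6^{17}=0$, we get $(\om_1+\om_6)^9\om_6^8\neq0$, and $\om_1+\om_6$ lies in the root lattice.

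Now let $G=E_8$, where $v_3(t)=2$ and $v_5(t)=1$. We apply Proposition \ref{est} with $q=27$ and $q=25$. The hypothesis of (ii) holds because $\al^{58}=0$. Let $x_1,\ldots,x_8$ be the standard coordinates, which form a basis of $\Lambda/p$. It is enough to show that $x_1^{2m}\neq0$ in $A$, where $m=14$ for $p=3$ and $m=13$ for $p=5$. Suppose the contrary.

Let $e_k$ and $h_k$ refer to the variables $x_1^2,\ldots,x_8^2$, and put $\chi=x_1\cdots x_8$. Give $e_k$ and $h_k$ weight $k$, and $\chi$ weight $4$. Over the invariant ring $\F_p[e_1,\ldots,e_7,\chi]$ of $W(D_8)$, the module $S/p$ is generated in degrees at most $56$. Since $N=120$, the image $C$ of this ring in $A$ is nonzero in some weight $\geq32$.

On polynomials in the $x_i^2$, the operator $\partial_{x_i-x_j}\partial_{x_i+x_j}$ is twice the divided difference in $x_i^2$ and $x_j^2$. By (a), we therefore have $h_k=0$ in $A$ for $k\geq m-7$. The invariants $Q$ and $\sum_\al\al^8$ give the relations
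\begin{equation}
\label{e8}
e_1=h_1=0,\qquad 168\chi+12e_4+e_2^2=0
\end{equation}
in rational cohomology, and so in $A$. Finally, the coefficient $\rho_k$ of $T^k$ in $(\sum h_jT^j)^{-1}$ is $\pm e_k$, which vanishes for $k\geq9$.

Let $p=5$. By (\ref{e8}), $C$ is a quotient of $K/(h_1)$, where
\[
K=\F_5[h_1,\ldots,h_5]/(\rho_9,\ldots,\rho_{13})
\]
is the cohomology ring of the Grassmannian $\mathrm{Gr}(5,13)$, of dimension $40$. The polynomial $\rho_9$ contains the term $2h_4h_5$, so it is not divisible by $h_1$. Hence multiplication by $h_1$ is injective on $K$ in weights $\leq8$. By Poincar\'e duality, its image contains everything of weight $\geq32$. This is a contradiction.

Let $p=3$. Then $C$ is generated by $h_2,\ldots,h_6$ and $\chi$, with $\chi^2=e_8$ and, by (\ref{e8}), $h_2^2=0$. Put $(a,b,c,d)=-(h_3,h_4,h_5,h_6)$. Modulo $h_2$, the relations $\rho_9,\ldots,\rho_{12}$ are
\[
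a^3-ad-bc,\qquad c^2-bd,\qquad -cd,\qquad a^4+b^3+d^2.
\]
At a common zero we have $c^3=bcd=0$, hence $c=bd=0$. If $d\neq0$, then $b=0$, $a\neq 0$, $a^2=d$, and $2d^2=0$, which is impossible. So $d=0$, and then $a=b=0$. The four relations thus form a regular sequence, whose quotient has top weight $42-18=24$. It follows that $C$ vanishes above weight $24+2+4=30$, again a contradiction.
\end{proof}

\section{The prime two}
\label{two}

Throughout this section $p=2$ and $v=v_2$.

\subsection{Linear and symplectic groups}
\label{pairs}
We first record a cancellation in types B, C, and D. Let $g\in\Z[x_1,\ldots,x_r]$ and $\al=x_i\mp x_j$, and take $x=x_i$. Then $g_\tau$ is obtained from $g$ by replacing $x_i$ with $x_\tau$ and $x_j$ with $x_j\pm(x_i-x_\tau)$. So $(g-g_\tau)/(x-x_\tau)$ is a polynomial in $x_\tau$ over $\Z[x_1,\ldots,x_r]$ which modulo $2$ does not depend on the sign. The same is true of $h_{k-1}(x_i,\pm x_j)$. If $x_i^{K+1}=0$ in $H$, then (\ref{int}) shows that, in rational cohomology,
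\begin{equation}
\label{pair}
\Delta_{x_i-x_j}g+\Delta_{x_i+x_j}g\ \in\ \sum_{k\leq K}\frac2k\,\Z[x_1,\ldots,x_r].
\end{equation}

\begin{prop}
\label{AC}
Let $a=v(L_{h-1})$ and $n\geq2$. Then $\mu_2=-a$ for $\SL_n$, and $\mu_2=1-a$ for $\Sp_{2n}$.
\end{prop}
\begin{proof}
For $\SL_n$ we have $x_i^n=0$, and the claim follows from Proposition \ref{est} and properties (c) and (d).

For $\Sp_{2n}$, the polynomial $h_{k-1}(x_i,-x_i)$ is zero when $k$ is even. By (\ref{hform}), the long roots make $2$-integral contributions to $D$. Applying (\ref{pair}) with $K=2n-1$ to the short roots gives $\mu_2\geq1-a$.

Conversely, let $k_1,\ldots,k_{n-2},b,c$ be a permutation of $1,3,\ldots,2n-1$. We claim that
\begin{equation}
\label{harm}
\wh{\deg}\big(\wh x_1^{\,k_1}\cdots\wh x_{n-2}^{\,k_{n-2}}\,\wh x_n^{\,b+c+1}\big)=\pm(\cH_b-\cH_c).
\end{equation}
Call the monomial $f$. A monomial has integral $\pm1$ if its exponents are a permutation of $1,3,\ldots,2n-1$, and $0$ otherwise. So only the roots involving $x_{n-1}$ can contribute, and $\Delta_{2x_{n-1}}f=0$. For $i<j$, changing the sign of $x_j$ shows that $D_{x_i+x_j}(f)=(-1)^{e+1}D_{x_i-x_j}(f)$, where $e$ is the exponent of $x_j$. Hence $D(f)=2D_{x_{n-1}-x_n}(f)$, and (\ref{hform}) gives (\ref{harm}). Now take $b=2^a+1$ and $c=2^a-1$.
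\end{proof}

\subsection{Spin groups}
Let $G=\Spin_n$ with $n\geq7$, and put
\[
r=\lfloor n/2\rfloor,\qquad l=\lfloor(n-1)/2\rfloor,\qquad a=\lfloor\log_2(2l)\rfloor,\qquad m_0=l(l+1)/2.
\]
We have $S=S_0[\vp]$, where $S_0=\Z[x_1,\ldots,x_r]$ and $\vp=(x_1+\cdots+x_r)/2$. The class $\vp$ comes from the spinor variety $\OG_l$, which has dimension $m_0$ and is the same for $n=2l+1$ and $n=2l+2$. In $H$ we have $x_i^{2l+1}=0$, $h_k=e_k$, and $p_{k}=0$ for even $k>0$. Also $e_k=0$ for $k>l$.

The varieties $\OG_2$, $\OG_3$, and $\OG_5$ have degrees $1$, $2$, and $286$. The class $e_l$ is twice that of $\OG_{l-1}\subset\OG_l$, and Newton's identities give $p_{2l-1}=\pm e_le_{l-1}$. Therefore
\begin{equation}
\label{ognum}
\int_{\OG_4}p_7\,\vp^3=\pm4,\qquad \int_{\OG_8}p_{15}\,e_6\,\vp^{15}=\pm8\cdot286.
\end{equation}

We will use the estimate
\begin{equation}
\label{digit}
v\Big(\int\vp^mg\Big)\geq l-\sigma(m)\qquad(g\in S_0),
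\end{equation}
which corresponds to the elementary lower bound for $u(l)$ in \cite{To1}. To prove it, note that every monomial in the $x_i$ has integral $0$ or $\pm2^l$. The Artin--Hasse series $E(T)=\exp(\sum_j T^{2^j}/2^j)$ has $2$-integral coefficients, and $\prod_iE(x_iT)=\exp(2\vp T)$ in cohomology. So $(2\vp)^m/m!$ is represented by an element of $S_0\otimes\Z_{(2)}$, and (\ref{digit}) follows.

\begin{prop}
\label{spin}
We have
\begin{equation}
\label{spinbd}
\mu_2\geq l+1-a-\lfloor\log_2(m_0+2)\rfloor.
\end{equation}
Moreover, $\mu_2=-1$ for $l=4,5$, while $\mu_2=0$ for $l=3,6,8$, and $\mu_2\geq1$ for all other $l$.
\end{prop}
\begin{proof}
We first show that, for $g\in S_0$,
\begin{equation}
\label{spinmon}
v(D(\vp^mg))\geq l+1-a-\sigma(m).
\end{equation}
A positive root $\al$ has $\varepsilon=\pa{\vp}{\al}\in\{0,1\}$, and
\[
\Delta_\al(\vp^mg)=\vp^m\Delta_\al g+\varepsilon\sum_{j\geq1}\binom mj\vp^{m-j}\int_0^1(-\tau\al)^{j-1}g_\tau\,d\tau.
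\]
In cohomology, the integrals over $\tau$ lie in $\sum_{k\leq2l}\frac1kS_0$. For long roots this follows from (\ref{int}). For a short root $x_i$ it follows from $x_i^{2l}=0$, which holds when $n$ is odd. Since $v\binom mj-\sigma(m-j)=\sigma(j)-\sigma(m)$, estimate (\ref{digit}) shows that the terms with $j\geq1$ satisfy (\ref{spinmon}). For the remaining terms, we have $\sum_{\al>0}\Delta_\al g\in\sum_{k\leq2l}\frac2kS_0$. Here we use (\ref{pair}) for the long roots, and the fact that $\nabla_\al^{[k]}g\in2S_0$ for short $\al$ and $k\geq1$. This proves (\ref{spinmon}).

The class $\wh\vp$ is pulled back from the spinor variety over $\Z$, so $\wh\vp^{\,m}=0$ for $m>m_0+1$. This gives (\ref{spinbd}). For $l=3,\ldots,10$ the right hand side of (\ref{spinbd}) equals
\[
-1,\ -1,\ -1,\ 0,\ 1,\ 0,\ 1,\ 2,
\]
and for $l\geq11$ it is positive, because $2^l\geq2l(m_0+2)$. On the other hand, property (d) and Proposition \ref{est}(i) give
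\begin{equation}
\label{spinup}
\mu_2\leq u(l)-\lfloor\log_2(r-1)\rfloor.
\end{equation}
This settles $l=5,6$, and shows that $\mu_2\leq0$ for $l=3$. Three cases remain.

\smallskip
\emph{The case $l=3$.} By (\ref{spinmon}), only $m=7$ could give a negative valuation. The variety $\OG_3$ is a quadric, and for $k\geq1$ the $k$-th power sum of the Chern roots of its tangent bundle is $(8-2^k)\vp^k$. Proposition \ref{kk} shows that $D(\vp^7g)\in\frac{362}{15}\Z$. Hence $\mu_2=0$.

\smallskip
\emph{The case $l=4$.} Computing in type $D_{l+1}$, we see that for odd $k$ the $k$-th power sum of the tangent bundle of $\OG_l$ is
\begin{equation}
\label{tang}
\sum_{i<j}(x_i+x_j)^k=(l+1-2^{k-1})\,p_k.
\end{equation}
Apply Proposition \ref{kk} to $F=\vp^{11}$ and an element $g$ of degree one on the fibers. By (\ref{ognum}), the term with $k=8$ is $\pm\frac{165}{8}\cdot59\cdot4$. All other terms are $2$-integral, because $t=2$ and $\binom{11}{4}$ is even. Hence $\mu_2=-1$.

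\smallskip
\emph{The case $l=8$.} Here $t=16$. Apply Proposition \ref{kk} to $F=\vp^{31}x_1^{r+5}$ and $g=x_2^{r-2}x_3^{r-3}\cdots x_{r-1}$. The variety $G/P$ is a projective bundle over $\OG_8$, along which $x_1^{r-1+j}$ pushes forward to $h_j$. Only the terms with $k=16$ can be odd, so
\[
D(Fg)\equiv\frac1{16}\int g\sum_{\al>0}\al^{15}\nabla_\al^{[16]}F\pmod 2.
\]
Recall that every $\binom{31}{j}$ is odd. If $n=17$, a long root has $\al^{15}\equiv h_{15}(x_i,\pm x_j)$ modulo $2$, and this is zero in $H$. The short roots contribute $p_{15}\vp^{15}x_1^{13}$ to the sum. If $n=18$, the sum is congruent modulo $2$ to
\[
\vp^{15}x_1^{14}\sum_{i<j}(x_i+x_j)^{15}
+\sum_{i=2,4,\ldots,14}\vp^{15+i}x_1^{14-i}\sum_{j>1}(x_1+x_j)^{15}.
\]
We have $\sum_{j>1}(x_1+x_j)^{15}\equiv x_1^{15}+\sum_{k=1}^{15}p_kx_1^{15-k}$, and $p_k=0$ in $H$ for $k>15$. After multiplication by $x_1^{14-i}$, this pushes forward to $h_c+\sum_kp_kh_{c-k}=(c+1)h_c$, where $c=21-i$ is odd. So the second group of terms contributes nothing. By (\ref{tang}) and (\ref{ognum}), for both values of $n$ we get
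\[
D(Fg)\equiv\frac1{16}\int_{\OG_8}p_{15}\,e_6\,\vp^{15}\equiv1\pmod 2.
\]
Hence $\mu_2=0$.
\end{proof}

\subsection{The groups $G_2$, $F_4$, $E_6$, and $E_8$}

\begin{prop}
\label{exc}
We have $\mu_2=0$ for $G_2$, $\mu_2=-2$ for $F_4$ and $E_6$, and $1\leq\mu_2\leq2$ for $E_8$.
\end{prop}
\begin{proof}
For $G_2$, equation (\ref{fiber}) shows that the long root $\om_2$ has $\om_2^5\neq0$ in $A$, so $\mu_2\leq0$. In (\ref{Delta}), only $k=4$ could give a negative valuation. The positive roots fall into three orthogonal pairs, and in each pair both the roots and the coroots are congruent modulo $2$. Hence $\sum_{\al>0}\al^3\nabla_\al^{[4]}f\in2S$, and $\mu_2=0$.

For $F_4$, equation (\ref{fiber}) gives $\int\al^{15}S\subset4\Z$ for all roots. Thus $\mu_2\geq-2$ by (\ref{Delta}). Let $x_1,x_2,x_3$ and $\vp$ refer to the subsystem $B_3$ orthogonal to the short root $\om_4$. Then $\la=\vp+\om_4/2$ is a weight. Push $\la^7x_1^2x_2$ forward to $G/P_4$. The term without $\om_4$ gives a $W(B_3)$-invariant linear form in the $x_i$, which is zero. The next term gives $7\om_4$, since $\OG_3$ has degree $2$. So $\int\om_4^{14}\la^7x_1^2x_2=7\cdot78$, and $\al^{14}\neq0$ in $A$ for a short simple root $\al$.

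With $x$ and $z$ attached to this $\al$, there is therefore a $g\in S'[z]$ of degree $9$ with $v(\int\al^{14}xg)=1$. Apply Proposition \ref{inv}(ii) to $f=z^8g$. As $f^{[8]}\equiv g$ modulo $2$, the term $i=7$ has valuation $-2$. The earlier terms have valuation at least $-1$, and the later ones vanish. Hence $\mu_2=-2$.

For $E_6$, equation (\ref{fiber}) gives $\om_1^{16}=0$ in $A$. By (c) and Proposition \ref{est}(ii), $\mu_2\geq-2$. To prove equality, it suffices to show that the highest root $\theta=\om_2$ satisfies
\begin{equation}
\label{e6}
\theta^{14}\neq0\quad\text{in } H/2.
\end{equation}
The Schubert varieties in $G/P_2$ are indexed by the roots $\gamma$, with $\theta$ indexing the point. Let $n_\gamma$ be their degrees. By Chevalley's formula (see \cite{CP}), $n_\gamma=\sum n_{\gamma+\al_i}$, summed over the $i$ for which $\gamma+\al_i$ is a root. The exceptions are $n_\theta=1$ and $n_{-\al_i}=2n_{\al_i}+\sum n_{\al_j}$, summed over the nodes $j$ adjacent to $i$. Counting chains of roots gives
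\[
(n_{\al_i})=(12,42,75,168,75,12),\qquad (n_{-\al_i})=(99,252,330,528,330,99).
\]
As a check, $\sum n_{\al_i}n_{-\al_i}=151164$ is the degree of $G/P_2$. The Schubert variety indexed by $-(\al_1+\al_3+\al_4+\al_5)$ has dimension $14$ and degree $99+3\cdot330+3\cdot528+330=3003$. This is odd, which proves (\ref{e6}).

For $E_8$ we have $v(t)=6$ and $\al^{58}=0$, while $\al^{57}\neq0$ in $A$ by (\ref{fiber}). Apply Proposition \ref{est}(ii) with $q=32$ and (i) with $q=16$.
\end{proof}

\subsection{The group $E_7$}

\begin{prop}
\label{e7}
For $E_7$ we have $\mu_2=-1$.
\end{prop}
\begin{proof}
Here $v(t)=2$. Restriction to $E_6$ and (\ref{e6}) show that $\al^{14}\neq0$ in $A$, so $\mu_2\leq-1$.

Let $\om=\om_7$ and $\Omega=W\om$. The $56$ weights $x\in\Omega$ span $\Lambda$ and satisfy $x^{28}=0$ in $H$. If we use (\ref{hform}) with $x\in\Omega$, only $k\leq27$ contributes. So $4D_\al$ is $2$-integral, and its reduction $\phi_\al$ modulo $2$ is given, for $g\in S'$, by
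\begin{equation}
\label{phi}
\phi_\al(gx^m)=\begin{cases}\frac14\int\al^{15}gx^{m-16} & \text{if } m\geq16,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We must show that the $W$-invariant functional $\Phi=\sum_{\al>0}\phi_\al$ on $S^{64}$ is zero. We extend it by zero to the other degrees.

\smallskip
\emph{Step 1: $x^{16}y^{16}=0$ in $A$ for all $x,y\in\Omega$.}
Let $\theta=\om_1$ be the highest root. Choose coordinates $x_1,\ldots,x_6$ for the subsystem $D_6$ orthogonal to $\theta$, so that $\Omega$ consists of the $\pm x_i\pm\theta/2$ and the $W(D_6)$-orbit of $\vp$. Then $S^{31}$ is spanned by elements
\[
\theta^j\,\vp^m\,g(x_1+\theta/2,\ldots,x_6+\theta/2),
\]
where $g$ has integer coefficients. Such an element pushes forward to $c\,\theta$ on $G/P_1$, where $c$ is the integral over $\Spin_{12}/B$ of the coefficient of $\theta^1$.

We claim that $c$ is even. For $j\geq1$ this holds because $t(\Spin_{12})=2$. For $j=0$ we have $c=\frac12\int\vp^m\nabla g$, where $\nabla=\sum\partial/\partial x_i$. This is zero if $m>15$, and even by (\ref{digit}) if $m<15$. If $m=15$, then $g$ has degree $16$, and the longest divided difference of $S_6$ sends it to $c'e_1$ with $c'\in\Z$. That operator commutes with $\nabla$, so $c=\frac12\cdot286\cdot6c'$ is even.

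The degree of $G/P_1$ is divisible by $8$, so $\int\al^{32}S\subset16\Z$ for every root $\al$. If $x=\pm y$, the assertion is clear. Otherwise, after changing the sign of $y$ if necessary, $\al=x-y$ is a root. Then $\al^{32}\equiv x^{32}+y^{32}+2x^{16}y^{16}$ modulo $4S$, and hence $\int x^{16}y^{16}S\subset8\Z$.

\smallskip
\emph{Step 2: $\Phi(x^{16}S)=0$ for all $x\in\Lambda$.}
By invariance and additivity it suffices to treat $\om^{16}$. For a positive root we have $\pa{\om}{\al}\in\{0,1\}$. If this number is $0$, choose $x\in\Omega$ with $\pa{x}{\al}=1$. Then $\om^{16}\al^{15}=\partial_\al(\om^{16}x^{16})=0$ in $A$, so $\phi_\al(\om^{16}f)=0$. If it is $1$, we use (\ref{phi}) with $x=\om$. Altogether,
\[
\Phi(\om^{16}f)=\frac14\int f\sum_{\al>0}\pa{\om}{\al}\al^{15}.
\]
The sum is proportional to a derivative of the invariant $\sum\al^{16}$. Since $16$ is not a degree of $W$, this invariant is decomposable over $\Q$, and its derivatives vanish in cohomology.

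\smallskip
\emph{Step 3: $\Phi(\partial_\al S)=0$.}
We may take $\al$ simple and apply Proposition \ref{inv}(ii). Only $i\leq16$ contributes, and the $i$-th term has valuation at least $2-\sigma(i)$. This is at least $-1$ unless $i=15$. The only $3$-dimensional Schubert variety in $G/P_1$ is a linear space, so $\theta^3$ generates $\mathrm{H}^6(G/P_1,\Z)$. By Poincar\'e duality, $\theta^{30}$ is divisible by the degree of $G/P_1$, and so by $8$. Thus the term $i=15$ also has valuation at least $-1$.

\smallskip
\emph{Step 4: a stable ideal.}
Suppose that $\Phi\neq0$, and work in $\ov S=S/2$. The image $V$ of the root lattice in $\Lambda/2$ has dimension $6$. The inner product induces a symplectic form on $V$, and the positive roots map bijectively to $V\smallsetminus\{0\}$. Put $R=\mathrm{Sym}(V)$, so that $\ov S=R[\om]$. The form $Q$ is monic quadratic in $\om$, because it is odd on the vector $\al_2^\vee+\al_5^\vee+\al_7^\vee$, which annihilates $V$. Let
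\[
\fa=\{f\in R\ |\ \Phi(f\ov S)=0\}.
\]
By invariance, Step 3, and the Leibniz rule, $\fa$ is a proper stable ideal of $R$. By Step 2 it contains $x^{16}$ for $x\in V$, and hence all the $\al^{15}$.

Let $I$ be the kernel of $\ov S\to H/2$. A form $f$ lies outside $I$ exactly when $\partial_wf=1$ for some $w$ of length $\deg f$. So $I$ is the largest proper stable ideal. By Kac \cite{K} (see also \cite[\S2]{DZ}), it is generated by a regular sequence of degrees
\[
2,\ 3,\ 5,\ 8,\ 9,\ 12,\ 14.
\]
In particular $\ov S/I$ has top degree $46$. We will prove that
\begin{equation}
\label{claim}
I=\fa\ov S+(Q).
\end{equation}
Granting this, $R/\fa$ has top degree $45$, and $\ov S/(\fa,\om^{16})$ has top degree $60$. But $\Phi$ is a nonzero functional in degree $64$ on this ring, which is a contradiction.

\smallskip
\emph{Step 5: two elements of $\fa$.}
Use the symplectic form to view $R$ as the ring of polynomial functions on $V\otimes\ov\F_2$. With $\mathrm{Fr}$ the Frobenius map, consider the classical symplectic invariants $\xi_j(\eta)=(\eta,\mathrm{Fr}^j\eta)$, of degree $2^j+1$. They are killed by all the $\partial_\al$. We show that $\xi_1,\xi_2\in\fa$.

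The sum over $\F_2^6$ of a product of six linear forms is their determinant. So for $x,y\in V$, the value at $\eta$ of $\sum_{\al\in V}(x,\al)(y,\al)\al^{15}$ is the Pfaffian of the Gram matrix of $x,y,\eta,\mathrm{Fr}\,\eta,\mathrm{Fr}^2\eta,\mathrm{Fr}^3\eta$. Expanding it gives
\begin{equation}
\label{pf}
\xi_1\,(x^4y^8+x^8y^4)+\xi_2\,(x^2y^8+x^8y^2)+\cdots\ \in\ \fa.
\end{equation}
Each omitted term is a polynomial in the $\xi_j$ times a form of degree at most $9$ in $x$ and $y$.

Choose roots $\beta_1,\ldots,\beta_7$ in a subsystem $A_7$ whose pairwise differences are roots. Applying divided differences to $\beta_1^{16}$ gives $h_{10}(\beta_1,\ldots,\beta_7)\in\fa$. This polynomial has value $11=1$ at $\beta_1-\beta_2\in V$, so its $W$-translates have no common zero in $V\smallsetminus\{0\}$. The common zeros of all the $x^4y^8+x^8y^4$ are the scalar multiples of vectors of $V$. If all these forms were in $I$, then, taking $Q$ into account, the elements of $I$ of degree at most $12$ would have no nonzero common zero. This is impossible, as only six of the generators have degree at most $12$.

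So we may choose $x,y$ with $x^4y^8+x^8y^4\notin I$. Then $x^2y^8+x^8y^2\notin I$ too, because $I$ is preserved by the total Steenrod square $\la\mapsto\la+\la^2$. Applying a suitable $\partial_w$ of length $12$ to (\ref{pf}) gives $\xi_1\in\fa$. One of length $10$ then gives $\xi_2\in\fa$.

In symplectic coordinates, $\xi_j=\sum_i(a_ib_i^{2^j}+a_i^{2^j}b_i)$. If $\zeta$ is a primitive cube root of unity, then $\xi_1$ vanishes at all the points $(a,b,\zeta a,\zeta b,0,0)$ and $\xi_2$ does not. As $\ov S/(Q)$ is free over $R$, we deduce that
\begin{equation}
\label{xi}
\xi_1\notin(Q)\qquad\text{and}\qquad\xi_2\notin(Q,\xi_1).
\end{equation}

\smallskip
\emph{Step 6: proof of {\em(\ref{claim})}.}
If it fails, then $\fa\ov S+(Q)+I^2\neq I$ by Nakayama's lemma. Choose a stable ideal $\fb$ containing this sum and maximal among the stable ideals properly contained in $I$. Let $b$ be a form of least degree in $I\smallsetminus\fb$. It is a minimal generator of $I$, and all the $\partial_\al b$ lie in $\fb$. Hence $\fb+(b)$ is stable, and so equals $I$. The ideal $(\fb:b)$ is stable and proper and contains $I$, so it equals $I$. After subtracting multiples of $b$, we may assume that the other six generators $b_1,\ldots,b_6$ of $I$ lie in $\fb$. It follows that
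\[
\fb=(b_1,\ldots,b_6,b^2).
\]
Since $Q,\xi_1,\xi_2\in\fb$, condition (\ref{xi}) rules out $\deg b=2,3,5$. Thus $\deg b^2\geq16$, and the ideal $(b_1,\ldots,b_6)$ contains $Q$ and all the $\al^{15}$. These have no nonzero common zero in $7$-space, contrary to Krull's theorem.
\end{proof}

\section{The group of arithmetic Chern numbers}
\label{concl}

\subsection{Denominators and numerators}

\begin{proof}[Proof of Theorem \ref{main}]
The arithmetic Chern numbers generate $\frac12M$. Therefore $v_p(d(G))=\max(0,-\mu_p)$ for odd $p$, and $v_2(d(G))=\max(0,1-\mu_2)$. The former numbers are given by Propositions \ref{nontors} and \ref{oddtors}, and the latter by Propositions \ref{AC}--\ref{e7}.
\end{proof}

\begin{thm}
\label{group}
The arithmetic Chern numbers of $\X$ generate the group $2^e\,d(G)^{-1}\Z$, for an integer $e\geq0$ described as follows.

{\em (i)} If $d(G)$ is even, then $e=0$. In particular, for $\Sp_{2n}$ with $n\geq2$ the group is $L_{2n-1}^{-1}\Z$.

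{\em (ii)} For $\Spin_{2l+1}$ and $\Spin_{2l+2}$ with $l=7$ or $l\geq9$, we have $e=u(l)-\lfloor\log_2(2l)\rfloor$ unless $l$ is irregular. In that case $e$ differs from this number by at most one.

{\em (iii)} For $E_8$, we have $e=0$ or $e=1$.
\end{thm}
\begin{proof}
We have seen that $\mu_p\leq0$ for all odd $p$. So the group has the stated form, with $e=\max(0,\mu_2-1)$. This proves (i), and (iii) follows from Proposition \ref{exc}.

For (ii), note that $m_0+2$ is not a power of $2$. Indeed, $(2l+1)^2+15=2^k$ forces $k$ to be even, by reduction modulo $3$, and factoring a difference of squares then gives $l\leq3$. Hence the bound (\ref{spinbd}) equals $u(l)-a$ if $l$ is irregular, and $u(l)+1-a$ otherwise. The bound (\ref{spinup}) equals $u(l)+1-a$, except when $n$ is odd and $l$ is a power of $2$. In that case $l$ is irregular and the bound is $u(l)+2-a$.
\end{proof}

\subsection{An example: $\Sp_4/B$}
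The computations in \cite[\S4.7]{T2}, where the $x_i$ are numbered in the opposite order, give
\[
\wh{\deg}\big(\wh x_1^{\,k}\,\wh x_2^{\,5-k}\big)=\frac56,\ \ -\frac23,\ \ -\frac43,\ \ \frac12,\ \ \frac{13}{6},\ \ 0
\qquad\text{for } k=0,\ldots,5.
\]
These numbers generate $\frac16\Z=L_3^{-1}\Z$, as Theorem \ref{group} requires. The first of them is $\cH_3-\cH_1$, in agreement with (\ref{harm}). For general $n$, the $n-1$ monomials in (\ref{harm}) with $b=c+2$ already have least common denominator $L_{2n-1}$.

\end{document}
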